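# Symmetries of Unfoldings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is undecidable whether two finite safe Petri nets have isomorphic unfoldings, even when both nets are free-choice. We also show that Thiagarajan's conjecture fails for confusion-free event structures, answering a question of Chalopin and Chepoi. Both results come from one construction, suggested by the role of isotropy groups in the theory of Σ-nets, which encodes a signed graph in an event structure so that only its switching class survives. When all isotropy groups are finite, isomorphism of the event structures of nets is decidable. Without this hypothesis, two unfoldings can be isomorphic although no isomorphism between them is computable.

## 1. Introduction

A small Petri net can have a very symmetrical behavior. Take one marked place and two transitions $t$ and $u$, each of which removes the token and puts it back. Unrolling all runs of this net gives an infinite tree:

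```
             o
         t /   \ u
          o     o
       t / \u t/ \ u
        o   o o   o
           . . .
```

This is the "unfolding" of the net [16]. In general an unfolding records every possible occurrence of a transition, together with its causes and the occurrences it excludes. The names $t$ and $u$ belong to the net, and when we erase them new symmetries appear. The net has one nontrivial automorphism, while in the tree we may swap the two branches at each node independently.

When do two finite nets have the same unfolding? This equivalence goes back to van Glabbeek and Vaandrager [11], and lies at the top of the branching-time spectrum of [10]. For finite safe nets, the coarser equivalences have been studied in depth. Pomset trace equivalence and history-preserving bisimilarity are decidable [12], as is causal-net bisimilarity [4], while hereditary history-preserving bisimilarity is undecidable [13]. None of this settles isomorphism itself. The unfolding of a sequential net is a regular tree, and isomorphism of these is decidable [7]. For concurrent nets we have found no earlier answer.

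Which structures arise as unfoldings of finite safe nets? Thiagarajan [18] conjectured that they are the "regular" event structures: those of bounded branching with finitely many possible futures up to isomorphism. This holds for conflict-free event structures [17] and for context-free ones [2], but Chalopin and Chepoi [5] refuted it in general. Among the questions they left open is the confusion-free case. This is the natural step beyond the conflict-free one: it allows choices, provided that they do not interfere with concurrency.

## 2. The cast

We approach both questions through an idea of Baez, Genovese, Master and Shulman [1]. They observe that the symmetries of a transition can be handled in three ways. A pre-net removes them by choosing an ordering, a Petri net takes the quotient by them, and a Σ-net keeps them as the isotropy groups of a groupoid. We make the same distinction for the futures of a net, and model it with signed graphs:

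| | rigidified | groupoid | quotient |
|---|---|---|---|
| transitions [1] | pre-nets | Σ-nets | Petri nets |
| futures | futures with transition names | futures and their isomorphisms | isomorphism classes |
| signed graphs | signings | signings and switchings | switching classes |

A finite net makes the first column finite, while regularity asks only that the third be finite. Our results come from the difference between them.

- If all isotropy groups are finite, isomorphism of the event structures of finite safe nets is decidable (Theorem 4.4).
- In general, isomorphism of unfoldings is $\Pi^0_1$-complete, already for free-choice nets (Theorem 7.1).
- There are two finite safe free-choice nets whose unfoldings are isomorphic, but not computably so (Theorem 7.3).
- There is a family of pairwise nonisomorphic regular confusion-free event structures, indexed by binary sequences $\alpha$. A member comes from a finite safe net exactly when $\alpha$ is eventually periodic (Theorem 8.2).

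The common construction is in Section 5, and the nets that realize it are in Section 6.

The closest earlier work is that of Jurdziński, Nielsen and Srba [13], from whom we take the idea of laying out a grid with two independent counters. Their reduction is from a game in which the defender chooses freely among tiles. Isomorphisms leave much less freedom, since any two differ by an automorphism. We therefore use parity constraints, twisted along one edge in the manner of Cai, Fürer and Immerman [3]. Switching of signed graphs is classical [19]. The counterexample of [5] rests on a different mechanism, an aperiodic tiling.

## 3. Nets and event structures

**Definition 3.1.** A **net** consists of places, transitions, and a set of initially marked places. Each transition $t$ has a finite nonempty set ${}^\bullet t$ of input places and a finite set $t^\bullet$ of output places. Firing $t$ removes a token from each input and adds one to each output. A net is **safe** if no firing sequence puts two tokens on a place. It is **free-choice** if transitions that share an input have the same inputs [8].

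**Definition 3.2.** The **unfolding** of a safe net $N$ is a net $U(N)$, whose places and transitions are called **conditions** and **events**, with a map $\tau$ to $N$ such that:

- **(U1)** Initially marked conditions are outputs of no event, every other condition is an output of exactly one event, and every event occurs in some firing sequence.
- **(U2)** $\tau$ restricts to bijections between the initial markings, from ${}^\bullet e$ to ${}^\bullet\tau(e)$, and from $e^\bullet$ to $\tau(e)^\bullet$.
- **(U3)** At each reachable marking of $U(N)$, $\tau$ is a bijection from the enabled events to the transitions enabled at the image marking.

These properties determine $U(N)$ [9, 16]. An isomorphism $U(N)\cong U(N')$ is an isomorphism of nets, with no condition involving $\tau$.

**Definition 3.3.** An **event structure** $E$ is a poset of events, with finitely many below each, together with an irreflexive symmetric **conflict** relation $\#$ such that $e\mathrel\# f\le f'$ implies $e\mathrel\# f'$. We use the following terms.

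- The **causes** of $e$ are the events strictly below it.
- A **configuration** is a finite down-closed set of events without conflicts.
- An event $e\notin c$ is **enabled** at $c$ if $c\cup\{e\}$ is a configuration.
- A conflict is **immediate** if its two events are enabled at a common configuration.
- The **future** $E\backslash c$ consists of the events neither in $c$ nor in conflict with an event of $c$, with the induced order and conflict.

The events of $U(N)$ form an event structure $E(N)$, whose configurations are the sets of events of firing sequences. Write $E(N,M)$ when the initial marking is replaced by $M$. Call transitions $t,u$ **independent** if ${}^\bullet t\cup t^\bullet$ and ${}^\bullet u\cup u^\bullet$ are disjoint. We use three standard facts [6, 16, 18].

- **(F1)** The map $\tau$ is injective on the events enabled at a configuration $c$. If $c$ leads to the marking $M$, there is a unique $\tau$-preserving isomorphism $E(N)\backslash c\cong E(N,M)$.
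- **(F2)** Distinct events enabled at $c$ are free of conflict exactly when their transitions are independent. Configurations correspond to firing sequences of $N$ modulo exchange of adjacent independent transitions, with inclusion corresponding to extension.
- **(F3)** An event structure is determined up to isomorphism by its poset of configurations.

**Definition 3.4.** An event structure is **regular** if the number of events enabled at a configuration is bounded and there are finitely many futures up to isomorphism. It is **confusion-free** if events in immediate conflict have the same causes, and "equal or in immediate conflict" is a transitive relation.

By (F1), $E(N)$ is regular for every finite safe net $N$. Thiagarajan's conjecture asserts the converse.

## 4. Isotropy groups

The configurations of $E$ are the objects of a groupoid, in which a morphism $c\to c'$ is an isomorphism $E\backslash c\to E\backslash c'$. Regularity counts the components of this groupoid. We also want its automorphism groups.

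**Definition 4.1.** The **isotropy group** of a configuration $c$ is $\operatorname{Aut}(E\backslash c)$.

**Example 4.2.** For the net in the introduction, the groupoid is connected and each isotropy group is the automorphism group of the binary tree. At the other extreme, suppose that distinct events enabled at a configuration always lead to nonisomorphic futures. Then every isotropy group is trivial, by induction along firing sequences.

**Lemma 4.3.** *The pairs of finite safe nets with $E(N)\not\cong E(N')$ are recursively enumerable. So are those with $U(N)\not\cong U(N')$.*

*Proof.* The events with at most $n$ causes form a finite, computable part of $E(N)$. An isomorphism between the parts for $n+1$ restricts to one between the parts for $n$. By König's lemma, $E(N)\cong E(N')$ exactly when these parts are isomorphic for every $n$. For unfoldings, include also the initial conditions and the outputs of these events. ∎

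**Theorem 4.4.** *There is an algorithm that decides whether $E(N)\cong E(N')$, given finite safe nets $N,N'$ such that all isotropy groups of $E(N)$ are finite.*

*Proof.* A **certificate** is a finite set $Z$ with a base point and the following data for each $z\in Z$:

- markings $M_z$ of $N$ and $M'_z$ of $N'$, which are the initial markings at the base point;
- a bijection $\beta_z$ from the transitions enabled at $M_z$ to those enabled at $M'_z$, preserving and reflecting independence;
- for each $t$ enabled at $M_z$, an element $zt\in Z$ whose markings are obtained by firing $t$ and $\beta_z(t)$.

For independent $t,u$ enabled at $M_z$ we require
$$\beta_{zt}(u)=\beta_z(u),\qquad (zt)u=(zu)t.$$

A certificate translates firing sequences of $N$ into those of $N'$, one transition at a time. The translation is a bijection preserving prefixes. If $tu$ can fire and $t,u$ are independent, then both are enabled at the start, so the two equations show that the translation respects their exchange. The requirements are symmetric in $N$ and $N'$, so the inverse translation also respects exchanges. Thus $E(N)\cong E(N')$ by (F2) and (F3).

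Conversely, suppose $E(N)\cong E(N')$. Let $Z$ consist of the triples $(M,M',\psi)$, where $M,M'$ are reachable markings and $\psi\colon E(N,M)\to E(N',M')$ is an isomorphism. For fixed $M,M'$, the set of such $\psi$ is empty or in bijection with an isotropy group. Hence $Z$ is finite.

Let $\beta_z$ be the action of $\psi$ on minimal events. Let $zt$ be given by restricting $\psi$ to the future of $t$, using (F1). The first equation holds because the event of $u$ persists in that future. The second holds because both sides restrict $\psi$ to the same future. So a certificate exists.

The algorithm searches for a certificate while running the enumeration of Lemma 4.3. Exactly one search succeeds. ∎

## 5. Signed grids

We now build event structures whose isotropy groups can be infinite. Fix a finite nonempty set $Q$.

**Definition 5.1.** A **signed grid** $(\Gamma,\sigma)$ is a simple graph $\Gamma$ on $\mathbb N\times\mathbb N\times Q$ with a function $\sigma$ from its edges to $\mathbb Z/2$. We require that adjacent vertices $(i,j,q)$ and $(i',j',q')$ satisfy $|i-i'|\le1$ and $|j-j'|\le1$. We call $(i,j)$ the **position** of $(i,j,q)$.

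The **switching** of $\sigma$ by a function $g$ from vertices to $\mathbb Z/2$ is
$$\sigma^g(xy)=\sigma(xy)+g(x)+g(y).$$

The **quadrant** at $(n,m)$ is the signed grid obtained by restricting to $i\ge n$, $j\ge m$ and subtracting $(n,m)$ from all positions.

Switching preserves the sum of the signs around each cycle. On a forest, every signing is a switching of $0$.

**Definition 5.2.** The event structure $E(\Gamma,\sigma)$ has three kinds of events.

- **Thread events.** For each $i\in\mathbb N$ there are a **stop** $a_i$ and a **pass** $\bar a_i$. The causes of each are the $\bar a_h$ with $h\le i-2$. A second thread has events $b_j,\bar b_j$ ordered in the same way.
- **Vertex events.** For each vertex $x=(i,j,q)$ there are events $x^0,x^1$, placed above $a_i$ and $b_j$.
- **Edge events.** For each edge $xy$, and each $\beta,\gamma\in\mathbb Z/2$ with $\beta+\gamma=\sigma(xy)$, there is an event $\{x^\beta,y^\gamma\}$, placed above $x^\beta$ and $y^\gamma$.

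The pairs $\{a_i,\bar a_i\}$, $\{b_j,\bar b_j\}$ and $\{x^0,x^1\}$ are called **partners**. Two events conflict when they lie at or above the two members of such a pair.

A thread can thus stop at both $i$ and $i+1$, but not at two numbers further apart. No event lies above two partners, because the ends of an edge have neighboring positions. So conflict is irreflexive. Partners have the same causes, and every other conflict is inherited from them. Hence the immediate conflicts are exactly the partner pairs, and $E(\Gamma,\sigma)$ is confusion-free.

**Example 5.3.** Draw an edge event as a line joining its two vertex events. An edge $xy$ then has one of two forms:

```
   x0 ------- y0          x0 --\ /-- y0
                                X
   x1 ------- y1          x1 --/ \-- y1

      sign 0                 sign 1
```

Exchanging the names $y^0$ and $y^1$ turns one picture into the other. A single sign is therefore invisible in the event structure, although a sum of signs around a cycle is not.

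A thread event has one **index**, namely its subscript. A vertex event has an index in each thread, and an edge event has the indices of both its ends. An event is **active** at $(n,m)$ if its indices in the first thread lie in $\{n,n+1\}$ and those in the second lie in $\{m,m+1\}$. The number of active events is bounded in terms of $|Q|$. Put
$$c_{nm}=\{\bar a_i: i<n\}\cup\{\bar b_j: j<m\}.$$

**Lemma 5.4.**

1. *Subtracting $(n,m)$ from indices identifies $E(\Gamma,\sigma)\backslash c_{nm}$ with the event structure of the quadrant at $(n,m)$.*
2. *Let $c$ be a configuration, and let $n,m$ be least with $\bar a_n\notin c$ and $\bar b_m\notin c$. Every event of $c$ outside $c_{nm}$, and every event enabled at $c$, is active at $(n,m)$.*

*Proof.* An event with an index $i<n$ in the first thread is either $\bar a_i$, or lies at or above $a_i$ and so conflicts with $\bar a_i$. The same holds for the second thread. All other events survive in the future of $c_{nm}$, with the relations of Definition 5.2. This proves (1) and the lower bounds in (2).

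For the upper bounds, an event with an index $i\ge n+2$ in the first thread has the cause $\bar a_n\notin c$, and likewise in the second. ∎

**Lemma 5.5.**

1. *The assignment $x^\beta\mapsto x^{\beta+g(x)}$ extends to an isomorphism $E(\Gamma,\sigma)\to E(\Gamma,\sigma^g)$ preserving indices.*
2. *Every isomorphism $\varphi\colon E(\Gamma,\sigma)\to E(\Gamma',\sigma')$ either fixes all thread events or exchanges the two threads, preserving subscripts. On vertex events it has the form*
$$\varphi(x^\beta)=\pi(x)^{\beta+g(x)},$$
*where $\pi\colon\Gamma\to\Gamma'$ is a graph isomorphism carrying $\sigma^g$ to $\sigma'$. The map $\pi$ preserves positions in the first case, and reflects them in the diagonal in the second.*

*Proof.* Part (1) follows from the definitions.

For (2), the passes are exactly the events with an infinite chain above them. Two passes lie below a common pass exactly when they belong to the same thread. Within a thread the order determines the subscripts: $\bar a_i$ has $i-1$ causes for $i\ge2$, and $\bar a_0$ lies below $\bar a_2$ while $\bar a_1$ does not. The stops are the partners of the passes. This proves the claim about threads.

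The vertex events are minimal among the remaining events, and $\varphi$ preserves their pairing into partners. This defines $\pi$ and $g$. The position of a vertex is read from the stops below its events. Finally, $x^\beta$ and $y^\gamma$ lie below a common edge event exactly when $xy$ is an edge of sign $\beta+\gamma$. So $\pi$ is a graph isomorphism carrying $\sigma^g$ to $\sigma'$. ∎

In particular, every $g$ that is constant on components gives an automorphism. A quadrant with infinitely many components therefore gives an infinite isotropy group.

**Proposition 5.6.** *If $(\Gamma,\sigma)$ has finitely many quadrants up to switching, then $E(\Gamma,\sigma)$ is regular.*

*Proof.* Lemma 5.4(2) bounds the number of enabled events. By Lemma 5.4, each future is a future of the event structure of a quadrant, taken at a set of events active at $(0,0)$. By Lemma 5.5(1), finitely many quadrants suffice, and each has finitely many such sets. ∎

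## 6. Description of the nets

To obtain a finite net, we ask for finitely many quadrants before switching.

**Definition 6.1.** A signed grid is **periodic** if it has finitely many distinct quadrants. Given $k\ge5$, the **type** of $i\in\mathbb N$ is
$$\langle i\rangle=\begin{cases} i & i<k,\\ k+(i\bmod k)& i\ge k.\end{cases}$$
A signed grid has **period $k$** if its quadrant at $(n,m)$ depends only on $\langle n\rangle$ and $\langle m\rangle$.

Every periodic grid has a period. Indeed, the two unit shifts $S,T$ are commuting maps on the finite set of quadrants, so some $k\ge5$ satisfies $S^{2k}=S^k$ and $T^{2k}=T^k$.

**Theorem 6.2.** *For each signed grid of period $k$ there is a finite safe free-choice net $N(\Gamma,\sigma)$ whose event structure is $E(\Gamma,\sigma)$. It is computable from $k$ and the part of the grid with both coordinates at most $2k$. If $\sigma$ and $\sigma^g$ both have period $k$, then*
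$$U(N(\Gamma,\sigma))\cong U(N(\Gamma,\sigma^g)).$$

The function $g$ in the last assertion need not be periodic. This is what will allow two finite nets to be isomorphic after unfolding for reasons that no finite computation detects.

The type of a vertex $x=(i,j,q)$ is $\langle x\rangle=(\langle i\rangle,\langle j\rangle,q)$. We first check that types suffice to recognize edges.

**Lemma 6.3.** *Suppose the positions of $x$ and $y$ differ by at most $1$ in each coordinate. If $x'y'$ is an edge with $\langle x'\rangle=\langle x\rangle$ and $\langle y'\rangle=\langle y\rangle$, then $xy$ is an edge of the same sign.*

*Proof.* Since $\langle i\rangle\equiv i\pmod k$ and $k\ge5$, the two pairs have the same differences of positions. Their coordinatewise minima therefore have the same types. The quadrants at these minima are equal, and the two pairs correspond in them. ∎

The transitions of $N(\Gamma,\sigma)$ are the types of events. Thus they are:

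- $a_s,\bar a_s,b_s,\bar b_s$, for each index type $s$;
- $X^0,X^1$, for each vertex type $X$;
- $\{\langle x\rangle^\beta,\langle y\rangle^\gamma\}$, for each edge event $\{x^\beta,y^\gamma\}$.

There are three kinds of places.

- **Thread places.** For each index type $s$ and $d\in\{2,3\}$ there is a place $A(s,d)$. Both $a_s$ and $\bar a_s$ have inputs $A(s,2)$ and $A(s,3)$. The transition $\bar a_{\langle h\rangle}$ has outputs $A(\langle h+d\rangle,d)$ for $d=2,3$; these depend only on $\langle h\rangle$. The places $A(i,d)$ with $i<d$ are initially marked. The second thread has places $B(s,d)$, used and marked in the same way.
- **Vertex places.** For each $X=(s,t,q)$ there are places $L(X)$ and $R(X)$, which are the inputs of both $X^0$ and $X^1$. The place $L(X)$ is an output of $a_s$, and $R(X)$ is an output of $b_t$.
- **Edge places.** For each ordered pair $(X,Y)$ of types of adjacent vertices and each $\beta$, the transition $X^\beta$ has an output $P(X^\beta,Y)$. The transition $\{X^\beta,Y^\gamma\}$ has inputs $P(X^\beta,Y)$ and $P(Y^\gamma,X)$, and no outputs.

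No other places are initially marked. By Lemma 6.3 the types of the ends of an edge determine its sign, so each edge place is an input of just one transition. The net is therefore free-choice. Every edge type occurs with coordinates at most $2k$, which gives the computability claim.

*Proof of Theorem 6.2.* We exhibit the unfolding. Let $O$ be the following net. Its events are those of $E(\Gamma,\sigma)$, and $\tau$ sends each to its type. It has one initial condition for each initially marked place, and an output condition $(e,p)$ of $e$ for each $p\in\tau(e)^\bullet$. Inputs are assigned as follows.

- For $d=2,3$, the events $a_i,\bar a_i$ take the copy of $A(\langle i\rangle,d)$ produced by $\bar a_{i-d}$, or the initial copy if $i<d$. The second thread is similar.
- For $x=(i,j,q)$, the event $x^\beta$ takes $(a_i,L(\langle x\rangle))$ and $(b_j,R(\langle x\rangle))$.
- The event $\{x^\beta,y^\gamma\}$ takes the copies of its two input places produced by $x^\beta$ and $y^\gamma$.

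Property (U2) holds by construction. Since every integer at least $2$ is a sum of twos and threes, the causes of an event are the producers of its inputs together with their causes.

Fix a configuration $c$, and choose $(n,m)$ as in Lemma 5.4(2). Let $K(c)$ be the set of conditions that are initial or produced in $c$, and are not inputs of events in $c$. Note that an event active at $(n,m)$ is determined by its type. We prove three claims.

*An event $e$ is enabled at $c$ exactly when its inputs lie in $K(c)$.* If they do, all causes of $e$ are in $c$, and neither $e$ nor a partner of $e$ is in $c$. So $e$ is enabled. Conversely, if $e$ is enabled then its inputs have been produced, and we must exclude that another event $f\in c$ has consumed one. A thread condition is an input of just one pair of partners. In the other cases $e$ and $f$ are both active, and their types share an input place, so again they are equal or partners. Both are impossible.

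*Distinct conditions in $K(c)$ lie over distinct places.* A condition of the first thread in $K(c)$ is an input of some $a_i$ with $n\le i\le n+4$, and these five indices have distinct types. The second thread is similar. Any other condition in $K(c)$ was produced by an active event, whose type is determined by the place.

*Every transition enabled at $\tau(K(c))$ is the type of exactly one event enabled at $c$.* For a thread transition, the preceding paragraph shows that its two input conditions belong to the same index. For $X^\beta$, the inputs were produced by stops $a_i,b_j\in c$, and are the inputs of a vertex event at $(i,j)$. For $\{X^\beta,Y^\gamma\}$, they were produced by two active vertex events, which by Lemma 6.3 are the ends of an edge event. This gives existence. Uniqueness holds because enabled events are active.

By the first claim and induction, the firing sequences of $O$ are exactly the ways of building a configuration one event at a time, and the marking reached is $K(c)$. This gives (U1). The third claim gives (U3), so every firing sequence of $N(\Gamma,\sigma)$ lifts to $O$. The second claim then gives safety. Hence $O$ is the unfolding, and its event structure is $E(\Gamma,\sigma)$.

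Finally, consider $\sigma$ and $\sigma^g$. Map events as in Lemma 5.5(1), fix the initial conditions and the outputs of thread events, and send
$$\big(x^\beta,\,P(\langle x\rangle^\beta,Y)\big)\longmapsto\big(x^{\beta+g(x)},\,P(\langle x\rangle^{\beta+g(x)},Y)\big).$$
This is a bijection preserving inputs and outputs, so it is an isomorphism of unfoldings. ∎

## 7. Comparing unfoldings

**Theorem 7.1.** *Given two finite safe free-choice nets $N,N'$, each of the problems*
$$U(N)\cong U(N')\qquad\text{and}\qquad E(N)\cong E(N')$$
*is $\Pi^0_1$-complete, and in particular undecidable.*

We use deterministic two-counter machines [15]. An instruction either increments a counter, or tests a counter for zero and decrements it if positive. A machine with control states $Q$ gives a graph $\Gamma_0$ on $\mathbb N\times\mathbb N\times Q$: join each vertex to its successor under the machine, when this exists and is a different vertex.

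**Lemma 7.2.** *If a vertex $h$ has no successor, the set $R_h$ of vertices whose run reaches $h$ is a union of components of $\Gamma_0$.*

*Proof.* If $y$ is the successor of $x$, then $x\ne h$. So the run from $x$ reaches $h$ exactly when the run from $y$ does. ∎

*Proof of Theorem 7.1.* Both problems are in $\Pi^0_1$ by Lemma 4.3.

Halting of a two-counter machine started with zero counters is $\Sigma^0_1$-complete [15]. We may assume that the first instruction is an increment, and that the machine empties its counters before entering its halting state. Let $s$ and $h$ be the starting and halting vertices, both at position $(0,0)$. They are not adjacent in $\Gamma_0$.

Form $\Gamma$ by adding the edge $sh$. Let $\sigma$ be $1$ on this edge and $0$ elsewhere. The quadrants of $(\Gamma,0)$ and $(\Gamma,\sigma)$ at $(n,m)$ depend only on which of $n,m$ are zero, so both grids have period $5$. Compute
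$$N=N(\Gamma,\sigma),\qquad N'=N(\Gamma,0).$$

If the machine does not halt, then $s\notin R_h$. Let $g$ be the characteristic function of $R_h$. By Lemma 7.2, $\sigma^g=0$. Theorem 6.2 gives $U(N)\cong U(N')$, and hence $E(N)\cong E(N')$.

If the machine halts, its run and the edge $sh$ form a cycle whose signs under $\sigma$ sum to $1$. So no switching of $\sigma$ is $0$. By Lemma 5.5(2), $E(N)\not\cong E(N')$, and hence $U(N)\not\cong U(N')$. ∎

The two nets differ only by exchanging the ends of two arcs. Action labels do not help either: give every transition the same label, or label each by its type with the superscripts erased. The isomorphism constructed above preserves both labelings.

Leighton's theorem [14] says that finite graphs with isomorphic universal covers have a common finite cover. The certificates of Theorem 4.4 play a similar role for nets with finite isotropy. In general there is no such finite witness, nor even a computable one.

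**Theorem 7.3.** *There are finite safe free-choice nets $N,N'$ with $U(N)\cong U(N')$ such that no isomorphism $E(N)\to E(N')$ is computable.*

*Proof.* Take disjoint recursively enumerable sets $C_0,C_1$ that no recursive set separates. By [15] there is a two-counter machine with distinct halting vertices $h_0,h_1$ at position $(0,0)$ whose run from $s_n=(2^n,0,q_0)$ reaches $h_i$ whenever $n\in C_i$.

Add the edge $h_0h_1$ to its graph, and let $\sigma$ be $1$ on this edge only. As before, put $N=N(\Gamma,\sigma)$ and $N'=N(\Gamma,0)$. Switching by the characteristic function of $R_{h_1}$ takes $\sigma$ to $0$, so the unfoldings are isomorphic.

Let $\varphi\colon E(N)\to E(N')$ be any isomorphism. The function $g$ of Lemma 5.5(2) satisfies $\sigma^g=0$. It is therefore constant along runs, and $g(h_0)\ne g(h_1)$. Thus $n\mapsto g(s_n)$ separates $C_0$ from $C_1$. But $g(s_n)$ is the superscript of $\varphi(s_n^0)$, so $\varphi$ is not computable. ∎

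## 8. Relation to Thiagarajan's conjecture

In this section $Q$ has one element, so vertices are points of $\mathbb N^2$. We first determine which of our event structures come from finite nets.

**Proposition 8.1.** *The event structure $E(\Gamma,\sigma)$ is isomorphic to that of a finite safe net if and only if some switching of $\sigma$ is periodic.*

*Proof.* Sufficiency follows from Theorem 6.2 and Lemma 5.5(1).

For necessity, identify $E(\Gamma,\sigma)$ with $E(N)$, and order the transitions of $N$ linearly. Partners have distinct transitions by (F1). After a switching we may therefore assume that $\tau(x^0)<\tau(x^1)$ for every vertex $x$.

Associate to $(n,m)$ the marking reached by $c_{nm}$ and the transition $\tau(\bar a_n)$. These data take finitely many values. Suppose they agree at two points. By (F1) and Lemma 5.4(1), there is a $\tau$-preserving isomorphism between the event structures of the two quadrants.

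This isomorphism fixes $\bar a_0$, since minimal events have distinct transitions. So the map $\pi$ of Lemma 5.5(2) is the identity. The isomorphism also preserves which of $x^0,x^1$ has the smaller transition, so $g=0$. Hence the two quadrants are equal, and the grid is periodic. ∎

It remains to find a grid that has finitely many quadrants up to switching, although no single switching makes it periodic. Let $\Lambda$ have the edges
$$(i+1,j)\!-\!(i,j+1),\qquad (i,0)\!-\!(i+1,0),\qquad (0,j)\!-\!(0,j+1)$$
for all $i,j\in\mathbb N$. These make up the antidiagonals and the two axes.

Given $\alpha\in(\mathbb Z/2)^{\mathbb N}$, let $\sigma_\alpha$ have the value $\alpha_j$ on the edge $(0,j)\!-\!(0,j+1)$ and the value $0$ elsewhere. Write $E_\alpha=E(\Lambda,\sigma_\alpha)$.

**Theorem 8.2.** *The event structures $E_\alpha$ are regular, confusion-free and pairwise nonisomorphic. Moreover, $E_\alpha$ is the event structure of a finite safe net if and only if $\alpha$ is eventually periodic.*

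*Proof.* Confusion-freeness was checked after Definition 5.2.

The underlying graph of the quadrant at $(n,m)$ depends only on which of $n,m$ are zero. Unless both are zero, it consists of antidiagonal paths attached to at most one axis, so it is a forest. There are thus at most four quadrants up to switching, and $E_\alpha$ is regular by Proposition 5.6.

Let $Z_n$ be the cycle formed by the antidiagonals $i+j=n$ and $i+j=n+1$ and the two axis edges between them. Its signs sum to $\alpha_n$. Reflection in the diagonal preserves $Z_n$, so Lemma 5.5(2) shows that $E_\alpha$ determines $\alpha$.

If $\alpha$ is eventually periodic then $(\Lambda,\sigma_\alpha)$ is periodic, and Theorem 6.2 supplies a net.

Conversely, suppose $E_\alpha$ comes from a finite safe net. By Proposition 8.1, some switching of $\sigma_\alpha$ has a period $k$. Let $f(i,j)$ be its sign on the edge $(i+1,j)\!-\!(i,j+1)$. Then
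$$f(i+k,j)=f(i,j)\ \text{ for } i\ge k,\qquad f(i,j+k)=f(i,j)\ \text{ for } j\ge k.$$
Put $F(n)=\sum_{i=0}^n f(i,n-i)$. For $n\ge2k$, split the sum $F(n+2k)$ into three parts.

- The terms with $i<k$ equal the terms of $F(n)$ with $i<k$.
- The terms with $k\le i<3k$ cancel in pairs, since those at $i$ and $i+k$ agree for $k\le i<2k$.
- The terms with $i\ge3k$ equal the terms of $F(n)$ with $i\ge k$.

Hence $F(n+2k)=F(n)$. The signs along each axis are also eventually periodic. Summing around $Z_n$ expresses $\alpha_n$ as $F(n-1)+F(n)$ plus two axis signs. So $\alpha$ is eventually periodic. ∎

For an explicit confusion-free counterexample to Thiagarajan's conjecture, take $\alpha_n=1$ exactly when $n$ is a power of $2$. The theorem also rules out repairing the conjecture by replacing safe nets with another kind of finite device. There are continuum many regular confusion-free event structures, and only countably many finite descriptions.

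## 9. Conclusion and future work

Retaining the isomorphisms between futures, as Σ-nets retain the symmetries of transitions, has answered two questions about unfoldings. An isomorphism between unfoldings of finite nets may have to make infinitely many coordinated choices, and this makes its existence undecidable. Likewise, the isomorphisms that witness regularity may admit no finite coordinated choice, and this defeats Thiagarajan's conjecture even without confusion.

Topologically, the vertex and edge events of $E(\Gamma,\sigma)$ form a double cover of $\Gamma$. Its deck transformations that preserve each fiber form the group $H^0(\Gamma;\mathbb Z/2)$, and its twisting is a class in $H^1(\Gamma;\mathbb Z/2)$. In Theorem 8.2 this class vanishes on every proper quadrant, much as a Möbius band is trivial over every proper arc of its central circle. Regularity cannot detect the twisting, whereas a finite net has to describe it.

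Our nets contain two threads that can run independently forever, and they can deadlock. We have not determined whether isomorphism of unfoldings is decidable for live free-choice nets, or for nets whose unfoldings contain no large grids. It would also be useful to know whether the hypothesis of Theorem 4.4 can itself be tested.
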